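\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\su}{\subseteq}
\newcommand{\lng}{\langle}
\newcommand{\rng}{\rangle}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\VWI}{\mathsf{VWI}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title[The Carlson--Simpson lemma]{The Carlson--Simpson lemma is not computably true}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is a computable $2$-coloring of binary words for which the Carlson--Simpson lemma has no $\Delta^0_2$ solution, even when variables may occur infinitely often. This answers a question of Miller and Solomon from 2004 and refutes the generalization of the Hales--Jewett theorem to which Liu reduced that question.
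\end{abstract}

\maketitle

\begin{quote}
\textit{\small \dots\ la math\'ematique est l'art de donner le m\^eme nom \`a des choses diff\'erentes. \cite[1908]{Poincare}}
\end{quote}

\section{Introduction}

\begin{definition}
\begin{enumerate}
\item A \emph{variable word} is a sequence of letters $0,1$ and variables $x_0,x_1,\dots$. Its \emph{instances} are obtained by replacing each variable, in all its occurrences, by one letter. It is \emph{monochromatic} if all its instances have the same color. It is \emph{free on} a set $D$ of positions if its entries in $D$ are pairwise distinct variables.

\item A \emph{solution} for a coloring $c:\{0,1\}^{<\omega}\to k$ is an infinite variable word $W$ in which $x_0,x_1,\dots$ occur for the first time at positions $p_0<p_1<\cdots$, and such that $c$ is constant on the set of all instances of all the initial segments $W\res p_i$. A variable may occur infinitely often in $W$.

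\item A sequence $\lng n_e:e\in\N\rng$ of positive integers is \emph{$k$-avoidable} if the following holds. For every $L$, every finite $E\su\N$ and all sets $D_e\su\{0,\dots,L-1\}$ with $|D_e|=n_e$ $(e\in E)$, there is a $k$-coloring of $\{0,1\}^L$ under which no variable word of length $L$ that is free on one of the sets $D_e$ is monochromatic.
\end{enumerate}
\end{definition}

\begin{theorem}[Carlson and Simpson \cite{CS}]
Every coloring $c:\{0,1\}^{<\omega}\to k$ has a solution.
\end{theorem}

This statement, denoted $\VWI(2,k)$, is the binary case of the lemma behind the dual Ramsey theorem. Miller and Solomon \cite{MS} asked whether $\VWI(2,2)$ is provable in $\RCA$ or, in terms of computability, whether every $2$-coloring computes one of its own solutions (see \cite[\S2]{Liu}). The answer to both forms is negative.

\begin{theorem}\label{main}
\begin{enumerate}
\item There is a primitive recursive $8$-avoidable sequence, and there is a computable $2$-avoidable sequence.

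\item There is a computable $c:\{0,1\}^{<\omega}\to2$ such that every solution for $c$ computes a function which is diagonally noncomputable relative to $\emptyset'$. In particular, $c$ has no $\Delta^0_2$ solution.

\item $\RCA+\VWI(2,2)$ proves that for every $g:\N^2\to\N$ there is $h:\N\to\N$ such that, for each $e$, $g(e,L)\ne h(e)$ for infinitely many $L$.
\end{enumerate}
\end{theorem}

Part (2) was known for \emph{ordered} solutions, in which all occurrences of $x_i$ precede those of $x_{i+1}$, by work of Liu, Monin and Patey \cite{LMP}. Our proof is elementary. It applies a counting semi-metric, similar to those in Kojman and Shelah's lower bound for regressive Ramsey numbers \cite{KS}, to Fourier coefficients, where it takes the place of the logarithm in a construction of Kalton and Peck \cite{KP}.

\section{The lower bound}

We measure the distance between two numbers by counting the powers of $2$ that fall between them, and put, for integers $0\le m\le n$,
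\begin{equation}
d(m,n)=|\{l\in\N: m<2^l\le n\}|.
\end{equation}
As in \cite{KS}, the property that matters is additivity:
\begin{equation}\label{add}
d(m,n)=d(m,m')+d(m',n)\qquad\text{for } m\le m'\le n.
\end{equation}

Let $t\ge1$ and $N=4^t$, and identify $\{0,\dots,N-1\}$ with $\mathbb F_2^{2t}$ by binary expansion. For $y\in\{0,1\}^N$ and $\xi\in\mathbb F_2^{2t}$ let
\begin{align}
\hat y(\xi)&=\sum_{u}(-1)^{y(u)+\xi\cdot u},\\
Q_t(y)&=\frac1{tN^2}\sum_\xi \hat y(\xi)^2\,d(|\hat y(\xi)|,N).
\end{align}

A function on $\{0,1\}^m$ is called \emph{quadratic} if it is given by a polynomial of degree at most $2$ with rational coefficients. We write $\osc f=\max f-\min f$. If the variables of $w$ are among $x_0,\dots,x_{m-1}$ and $z\in\{0,1\}^m$, then $w(z)$ is the instance in which $x_i$ is replaced by $z_i$.

The first two claims say that $Q_t$ is almost quadratic along every word with few variables, however often these variables occur, but is far from quadratic on the whole cube.

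\begin{claim}\label{local}
Let $w$ be a variable word of length $N$ whose variables are among $x_0,\dots,x_{m-1}$. There is a quadratic $P$ such that
\[
0\le Q_t(w(z))-P(z)\le\frac{m+1}{t}\qquad\text{for all }z\in\{0,1\}^m.
\]
\end{claim}

\begin{proof}
For $i<m$ let $a_i$ be the indicator function of the set of positions of $x_i$ in $w$. Let $a_m(u)=(-1)^{w(u)}$ if $w(u)$ is a letter, and $a_m(u)=0$ otherwise. At each $u$ exactly one of $a_0(u),\dots,a_m(u)$ is nonzero, and it equals $\pm1$. Put
\[
A_i(\xi)=\sum_u a_i(u)(-1)^{\xi\cdot u},\qquad M(\xi)=\sum_{i\le m}|A_i(\xi)|.
\]
For $y=w(z)$ we have
\[
\hat y(\xi)=A_m(\xi)+\sum_{i<m}(1-2z_i)A_i(\xi).
\]
Thus $\hat y(\xi)$ has degree at most $1$ in $z$, and $|\hat y(\xi)|\le M(\xi)\le N$. Since $M(\xi)$ does not depend on $z$, the function
\[
P(z)=\frac1{tN^2}\sum_\xi\hat y(\xi)^2\,d(M(\xi),N)
\]
is quadratic. By \eqref{add},
\begin{equation}\label{rest}
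Q_t(y)-P(z)=\frac1{tN^2}\sum_\xi\hat y(\xi)^2\,d(|\hat y(\xi)|,M(\xi))\ge0.
\end{equation}

If $d(|\hat y(\xi)|,M(\xi))=l\ge1$, then $M(\xi)>2^{l-1}|\hat y(\xi)|$, and so $l\,\hat y(\xi)^2\le4^{l-1}\hat y(\xi)^2\le M(\xi)^2$. The sum in \eqref{rest} is therefore at most $\sum_\xi M(\xi)^2$. By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{align*}
\sum_\xi M(\xi)^2&\le(m+1)\sum_{i\le m}\sum_\xi A_i(\xi)^2\\
&=(m+1)N\sum_{i\le m}\sum_u a_i(u)^2=(m+1)N^2.\qedhere
\end{align*}
\end{proof}

\begin{claim}\label{global}
$\osc(Q_t-P)\ge1$ for every quadratic $P$ on $\{0,1\}^N$.
\end{claim}

\begin{proof}
Regard words of length $N$ as functions $\mathbb F_2^{2t}\to\mathbb F_2$. Let $\mathcal A$ be the set of affine functions $\alpha(u)=\eta\cdot u+b$. Write $u=(u',u'')$ with $u',u''\in\mathbb F_2^t$, let $\beta(u)=u'\cdot u''$, and let $\mathcal B=\{\alpha+\beta:\alpha\in\mathcal A\}$.

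For $\alpha$ as above, $\hat\alpha(\eta)=\pm N$ and all other values of $\hat\alpha$ vanish. Hence $Q_t=0$ on $\mathcal A$. For $y=\alpha+\beta$ and $\zeta=\xi+\eta$,
\[
\hat y(\xi)=(-1)^b\sum_{u'}(-1)^{\zeta'\cdot u'}\sum_{u''}(-1)^{(u'+\zeta'')\cdot u''}=\pm2^t,
\]
because the inner sum vanishes unless $u'=\zeta''$. As $d(2^t,4^t)=t$, we get $Q_t=1$ on $\mathcal B$.

If $y$ is chosen uniformly from $\mathcal A$ and $u\ne v$, then $(y(u),y(v))$ is uniform on $\{0,1\}^2$. The same is true of the translate $\mathcal B$. So $P$ has equal averages on $\mathcal A$ and on $\mathcal B$, and the two averages of $Q_t-P$ differ by $1$.
\end{proof}

In order to use boundedly many colors we need a version of Claim \ref{global} modulo $1$.

\begin{claim}\label{modone}
If $t\ge128$, $P$ is quadratic and $Z:\{0,1\}^N\to\mathbb Z$, then $\osc(Q_t-P-Z)>1/5$.
\end{claim}

\begin{proof}
Suppose that $\osc(Q_t-P-Z)\le1/5$. Choose a set $T$ of three positions, and fix letters at all other positions. For a function $f$ on $\{0,1\}^N$ let
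\[
\Delta f=\sum_y(-1)^{\sum_{u\in T}y(u)}f(y),
\]
where $y$ ranges over the eight words that have the fixed letters outside $T$. Then $\Delta$ annihilates every function which is quadratic on these eight words, and $|\Delta f|$ is at most four times the oscillation of $f$ on them. Claim \ref{local} with $m=3$ gives $|\Delta Q_t|\le16/t\le1/8$. Hence $|\Delta Z|\le1/8+4/5<1$. But $\Delta Z$ is an integer, so $\Delta Z=0$.

Write $Z$ as a multilinear polynomial, $Z(y)=\sum_S\gamma_S\prod_{u\in S}y(u)$. Then
\[
0=\Delta Z=-\sum_{S\supseteq T}\gamma_S\prod_{u\in S\setminus T}y(u)
\]
for every choice of the letters outside $T$. Multilinear expansions are unique, so $\gamma_S=0$ for all $S\supseteq T$. Since $T$ was arbitrary, $Z$ is quadratic. This contradicts Claim \ref{global} for $P+Z$.
\end{proof}

We now arrange the functions $Q_t$ in levels, so that each level is almost quadratic along all words that have no more variables than the lower levels have positions. Define by recursion on $e$
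\begin{equation}\label{levels}
s_e=1+\sum_{j<e}n_j,\qquad t_e=2^{e+7}s_e^2,\qquad n_e=s_e4^{t_e}.
\end{equation}

Fix $L$, a finite $E\su\N$, and sets $D_e\su\{0,\dots,L-1\}$ with $|D_e|=n_e$ for $e\in E$. These sets may overlap. Cut $D_e$ into $s_e$ consecutive \emph{blocks} $D_{e,i}$, $i<s_e$, each of size $4^{t_e}$. Read $y\res D_{e,i}$ from left to right as a word of length $4^{t_e}$, and color $y\in\{0,1\}^L$ by
\begin{equation}\label{coloring}
c(y)=\lfloor8F(y)\rfloor\bmod8,\quad\text{where}\quad F(y)=\sum_{e\in E}\sum_{i<s_e}Q_{t_e}(y\res D_{e,i}).
\end{equation}

\begin{claim}\label{eight}
If a variable word $w$ of length $L$ is free on $D_e$ for some $e\in E$, then $w$ is not monochromatic for $c$. Thus $\lng n_e:e\in\N\rng$ is $8$-avoidable.
\end{claim}

\begin{proof}
Suppose that $w$ is monochromatic. Fewer than $s_e$ variables occur in $w$ at positions that belong to the sets $D_j$ with $j\in E$, $j<e$. The $s_e$ blocks of $D_e$ carry pairwise disjoint sets of variables, so one block $B$ carries none of these. Replace by $0$ every variable that does not occur in $B$. The word stays monochromatic, and after renaming variables we have $w\res B=x_0x_1\cdots x_{m-1}$, where $m=4^{t_e}$.

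Consider the terms of $F(w(z))$ as functions of $z\in\{0,1\}^m$. The term of $B$ is $Q_{t_e}(z)$. The terms of the other blocks of $D_e$ are constant, and so are the terms of all levels $j<e$. If $j>e$, then $m+1\le s_j$. By Claim \ref{local}, each of the $s_j$ terms of level $j$ is the sum of a quadratic function and a function with values in $[0,s_j/t_j]$. Therefore
\[
F(w(z))=Q_{t_e}(z)+P(z)+R(z),
\]
where $P$ is quadratic and
\[
0\le R(z)\le\sum_{j>e}\frac{s_j^2}{t_j}=\sum_{j>e}2^{-j-7}\le\frac1{128}.
\]

Let $Z(z)=\lfloor F(w(z))\rfloor$. Since $w$ is monochromatic, all the numbers $F(w(z))-Z(z)$ lie in one interval of length $1/8$. Hence
\[
\osc(Q_{t_e}+P-Z)\le\frac18+\frac1{128}<\frac15.
\]
As $t_e\ge128$, this contradicts Claim \ref{modone}.
\end{proof}

Next we reduce the number of colors to two.

\begin{claim}\label{two}
If there is a computable $k^2$-avoidable sequence, then there is a computable $k$-avoidable sequence.
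\end{claim}

\begin{proof}
Let $\lng m_e:e\in\N\rng$ be computable and $k^2$-avoidable, and let $\pi:\N^2\to\N$ be a computable bijection. If $\lng m_{\pi(a,j)}:j\in\N\rng$ is $k$-avoidable for some $a$, we are done.

Otherwise, for each $a$ there are $L_a\ge1$, a finite set $E_a$, and sets $D^a_j\su\{0,\dots,L_a-1\}$ of size $m_{\pi(a,j)}$ $(j\in E_a)$, such that every $k$-coloring of $\{0,1\}^{L_a}$ has a monochromatic variable word which is free on some $D^a_j$. This is a decidable property of finite data, so such data can be computed from $a$ by search. We show that $\lng L_a:a\in\N\rng$ is $k$-avoidable.

If it is not, there are $L$, a finite $E$, and sets $B_a\su\{0,\dots,L-1\}$ of size $L_a$ $(a\in E)$, such that every $k$-coloring of $\{0,1\}^L$ has a monochromatic variable word which is free on some $B_a$. Let $b_a$ be the increasing enumeration of $B_a$. Apply $k^2$-avoidability to the sets $b_a[D^a_j]$, indexed by $\pi(a,j)$ for $a\in E$ and $j\in E_a$. Write the resulting coloring of $\{0,1\}^L$ as a pair $(c_1,c_2)$ of $k$-colorings.

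Take $w$ which is monochromatic for $c_1$ and free on some $B_a$. As before, we may assume that $w\res B_a=x_0\cdots x_{L_a-1}$ and that $w$ has no other variables. Then take $v$ of length $L_a$ which is monochromatic for $z\mapsto c_2(w(z))$ and free on some $D^a_j$. Substituting $v(i)$ for $x_i$ in $w$, for all $i$ at once, gives a word which is monochromatic for $(c_1,c_2)$ and free on $b_a[D^a_j]$. This contradicts the choice of $(c_1,c_2)$.
\end{proof}

The sequence $\lng n_e\rng$ in \eqref{levels} is primitive recursive. Being $8$-avoidable, it is $16$-avoidable, and two applications of Claim \ref{two} complete the proof of Theorem \ref{main}(1).

It remains to diagonalize. The plan of guessing a finite part of a solution in the limit is that of \cite{MS,LMP}.

\begin{claim}\label{diagonal}
Suppose that there is a computable $k$-avoidable sequence, and let $g:\N^2\to\N$. There is a $g$-computable $c:\{0,1\}^{<\omega}\to k$ such that every solution for $c$ computes a function $h$ with the following property: for each $e$, $g(e,L)\ne h(e)$ for infinitely many $L$.
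\end{claim}

\begin{proof}
Let $\lng m_e:e\in\N\rng$ be the sequence. Given $L$, let $D_e^L$ be the finite set with canonical index $g(e,L)$. Let $E_L$ be the set of $e<L$ for which $D^L_e$ is an $m_e$-element subset of $\{0,\dots,L-1\}$. On $\{0,1\}^L$ let $c$ be the first $k$-coloring under which no variable word that is free on one of the sets $D^L_e$, $e\in E_L$, is monochromatic.

Let $W$ be a solution for $c$, with first occurrences $p_0<p_1<\cdots$. Let $h(e)$ be the canonical index of $\{p_0,\dots,p_{m_e-1}\}$. Then $W$ computes $h$. Suppose that $i>\max(e,m_e)$ and that $g(e,L)=h(e)$ for $L=p_i$. Then $e\in E_L$, and $W\res L$ is monochromatic and free on $D^L_e$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
For (2), let $\emptyset'_L$ be the part of $\emptyset'$ enumerated by stage $L$. Let $g(e,L)$ be the value of $\Phi_e^{\emptyset'_L}(e)$ if this computation halts within $L$ steps, and $0$ otherwise. Apply Claim \ref{diagonal} with $k=2$. If $\Phi_e^{\emptyset'}(e)$ is defined, it equals $g(e,L)$ for all large $L$, and so differs from $h(e)$. Thus $h$ is diagonally noncomputable relative to $\emptyset'$. No such function is computable from $\emptyset'$, so no solution is $\Delta^0_2$.

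For (3), recall that $\RCA$ proves $\VWI(2,2)\to\VWI(2,8)$, by substituting solutions into one another \cite[\S2]{Liu}. The proofs of Claims \ref{local}--\ref{eight} use only the primitive recursion \eqref{levels} and calculations with finite sums of rationals, so they are proofs in $\RCA$. Repeat the proof of Claim \ref{diagonal} with $k=8$ and $m_e=n_e$, using the coloring \eqref{coloring} at each length. The functions $c$ and $h$ exist by $\Delta^0_1$ comprehension, and the verification is unchanged.
\end{proof}

There is an $\omega$-model of $\WKL$ all of whose sets are low \cite[\S VIII.2]{Simpson}. It contains the coloring of Theorem \ref{main}(2) and none of its solutions.

\begin{corollary}
$\VWI(2,2)$ is provable neither in $\RCA$ nor in $\WKL$.
\end{corollary}

\section{Discussion}

\subsection{Other variable word theorems}

The strength of the Carlson--Simpson lemma appears in the problem lists of Friedman and Simpson \cite{FS} and of Montalb\'an \cite{Mon}. Miller and Solomon \cite{MS} showed in 2004 that it is unprovable in $\WKL$ if each variable is required to occur only finitely often. Liu, Monin and Patey \cite{LMP} obtained the lower bound for ordered solutions quoted in the introduction. They also showed that every PA degree over $\emptyset'$ computes an ordered solution for every computable $2$-coloring of binary words. So $\Delta^0_3$ solutions always exist, and Theorem \ref{main}(2) is sharp in the arithmetical hierarchy.

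Recently Liu and Patey \cite{LP} found low$_2$ ordered solutions for computable colorings over every finite alphabet, and Patey \cite{Patey} proved that the ordered theorem is $\Pi^1_1$-conservative over $\RCA+\mathsf B\Sigma^0_2$. Our lower bounds hold over every finite alphabet with at least two letters, since one may identify the extra letters with $0$.

For unrestricted solutions the closest work is that of Liu \cite{Liu}. He considered the case of avoidability in which the sets $D_e$ are consecutive intervals and the first occurrences of the variables make up one of these intervals. He proved that some coloring computes none of its solutions if and only if some infinite sequence is avoidable in this weaker sense. He observed that the nonexistence of such a sequence would generalize the Hales--Jewett theorem, and proved that for two letters and two colors no such sequence begins with $2$. By Theorem \ref{main}(1), the generalization fails as soon as there are at least two letters and two colors.

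\subsection{Analogues and sources of the coloring}

The semi-metric $d$ resembles those of \cite{KS}, which also has a hierarchy in which one level decides the fate of each candidate. There, additivity turns two equal distances from the minimum into a zero distance between later points. Here it splits a distance into a part common to all instances and a small remainder. Kojman and Shelah also slow down their iterations until the count fits into the available colors, and show that enough growth survives. The factor $1/t$ in $Q_t$ serves the same purpose.

The phenomenon behind Claims \ref{local} and \ref{global} belongs to Banach space theory. Up to rounding and scaling, $Q_t(y)$ is the entropy of the Fourier spectrum of $(-1)^y$, and Claim \ref{local} is a form of the quasi-linearity of the Kalton--Peck map \cite{KP}. Brudnyi and Kalton \cite{BK} showed that a function with bounded third differences on a convex body of high dimension can be far from all quadratic polynomials. Our use of degree two was suggested by the nontrivial twisted sum of $\ell_1$ and $c_0$ in \cite{CCKY}. In degree one, nearly additive set functions are uniformly close to additive ones by the Kalton--Roberts theorem \cite{KR}. The Kalton--Peck map is combined with the Fourier transform in \cite{CSA}, and the function $\beta$ in Claim \ref{global} is the standard bent function \cite{Rothaus}.

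\subsection{Problems}

The sequence \eqref{levels} grows like a tower of exponentials, and Claim \ref{two} gives no explicit bound for two colors. The last question below is Liu's \cite{Liu}.

\begin{problem}
\begin{enumerate}
\item Is there a $2$-avoidable sequence of polynomial growth?
\item What is the least first term of a $2$-avoidable sequence?
\item Does $\VWI(2,2)$ imply, over $\RCA$, the version in which every variable occurs finitely often?
\end{enumerate}
\end{problem}

\end{document}
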